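\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\VR}{\operatorname{VR}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Per}{\operatorname{Per}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist{nosep}

\title{Gromov--Hausdorff Distances from the Two-Sphere:\\
Scaling Limits and Volume Spectrum Bounds}
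\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(c_{m,n}\) be the scale at which the Vietoris--Rips complexes of the
round sphere \(\Sph^m\) begin to receive odd maps from \(\Sph^n\). The bound
\(\frac12c_{m,n}\le\dgh(\Sph^m,\Sph^n)\) is exact for \(m=1\). For fixed
\(m\ge3\), its two sides approach \(\pi/2\) at different rates as
\(n\to\infty\). We study the remaining dimension \(m=2\) and prove that
\[
 \dgh(\Sph^2,\Sph^n)=\frac\pi2-\frac{\kappa+o(1)}{\sqrt n},
 \qquad
 \frac12c_{2,n}=\frac\pi2-\frac{\kappa^*_2+o(1)}{\sqrt n},
\]
with constants \(1.305<\kappa\le\kappa^*_2\le\sqrt2\). Thus the coindex
bound predicts the deficit from \(\pi/2\) to within a factor \(1.084\).
The constant \(\sqrt2\) comes from an inequality, valid for every
\(m\ge2\), between \(c_{m,n}\) and the volume spectrum of min--max theory.
We also prove that \(n^{1/m}(\pi-c_{m,n})\) converges for every \(m\).
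We do not decide whether \(\kappa=\kappa^*_2\).
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 53C23; secondary 55M20, 49Q20, 52C15.

\smallskip
\noindent\textbf{Keywords.}
Gromov--Hausdorff distance, round spheres, Vietoris--Rips complexes,
coindex, volume spectrum, Weyl law.

\section{Introduction}
\label{sec:intro}

The Gromov--Hausdorff distance quantifies how well two compact metric spaces
can be matched, and it is rarely known even for very symmetric spaces.
Lim, M\'emoli and Smith \cite{LMS} began its systematic study for the unit
spheres \((\Sph^m,d_m)\) with their geodesic metrics. The distance has since
been computed when one sphere is a circle \cite{polymath,HJ} and when the
dimensions are consecutive \cite{KLM}. This paper concerns the distance from
\(\Sph^2\) to spheres of large dimension.

A \emph{correspondence} between compact metric spaces \(X\) and \(Y\) is a
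subset \(\mathcal R\subseteq X\times Y\) with surjective projections. Its
\emph{distortion} \(\dis(\mathcal R)\) is the supremum of
\(|d_X(x,x')-d_Y(y,y')|\) over \((x,y),(x',y')\in\mathcal R\), and
\(\dgh(X,Y)=\frac12\inf_{\mathcal R}\dis(\mathcal R)\)
\cite[Theorem~7.3.25]{BBI}.

The \emph{Vietoris--Rips complex} \(\VR(\Sph^m;r)\) has a simplex for each
nonempty finite set of diameter at most \(r\). Negation acts on it, and a map
commuting with negation is called \emph{odd}. Adams et al.\ \cite{polymath}
introduced the coindex thresholds
\[
 c_{m,n}:=\inf\bigl\{r\ge0:\text{some continuous odd map }
 \Sph^n\to|\VR(\Sph^m;r)|\text{ exists}\bigr\}
\]
and proved that \(\frac12c_{m,n}\le\dgh(\Sph^m,\Sph^n)\). For fixed \(m\)
both sides tend to \(\pi/2\), so we compare the \emph{deficits}
\[
 \Delta_{m,n}:=\frac\pi2-\dgh(\Sph^m,\Sph^n),
 \qquad
 \Delta^*_{m,n}:=\frac\pi2-\frac12c_{m,n}.
\]
By \cite{LMS} and \cite[Main Theorem and Theorem~5.3]{polymath},
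\begin{equation}
\label{eq:known}
 0<\Delta_{m,n}\le\Delta^*_{m,n}=O_m(n^{-1/m}).
\end{equation}

The two deficits agree for \(m=1\). Lim, M\'emoli and Wang \cite{LMW} showed
that \(\Delta^*_{m,n}/\Delta_{m,n}\to\infty\) for each fixed \(m\ge3\). They
asked whether the deficits ever differ for \(m=2\), and whether they do so
for all large \(n\) \cite[Question~1]{LMW}. In a later paper they determined
\(c_{2,n}\) for \(n\le6\) \cite{LMWplateau}.

Harrison and Jeffs proved that \(\Delta_{2,n}\) has order \(n^{-1/2}\). Their
correspondences \cite[Theorem~1.3]{HJ}, the covering bound
\cite[Theorem~5.3]{polymath}, and the hexagonal covering of the plane give
\begin{equation}
\label{eq:previous}
 1-o(1)\le\sqrt n\,\Delta_{2,n}\le\sqrt n\,\Delta^*_{2,n}
 \le\sqrt{\frac{4\pi}{3\sqrt3}}+o(1)=1.555\ldots+o(1).
\end{equation}
Projective codes \cite{ABF,LMW}, taken from the hexagonal packing, give
\(n(\Delta^*_{2,n})^2\ge\pi/\sqrt3-o(1)\).

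We prove that both normalized deficits converge, and we improve both ends of
\eqref{eq:previous}. The improvement at the upper end replaces coverings by
min--max theory. Write \(\omega_n(\Sph^m_+)\) for the \(n\)th term of the
volume spectrum of the closed hemisphere. Its definition is recalled in
Section~\ref{sec:spectrum}.

\begin{maintheorem}
The deficits have the following properties.
\begin{enumerate}[label=(\Roman*),ref=(\Roman*)]
\item\label{main:I} For all \(2\le m<n\),
\[
 \sin\Delta^*_{m,n}\le\frac{m\,\vol(\Sph^m)}{4\,\omega_n(\Sph^m_+)}.
\]
Consequently,
\[
 \dgh(\Sph^2,\Sph^n)\ge\frac12c_{2,n}
 \ge\frac\pi2-\frac{\sqrt2+o(1)}{\sqrt n}.
\]
\item\label{main:II} The limits
\[
 \kappa^*_m:=\lim_{n\to\infty}n^{1/m}\Delta^*_{m,n}\quad(m\ge1),
 \qquad
 \kappa:=\lim_{n\to\infty}\sqrt n\,\Delta_{2,n}
\]
exist and are positive and finite.
\item\label{main:III} We have
\[
 1+\frac{\pi-\sqrt3}{2}\le\kappa^2\le(\kappa^*_2)^2\le2.
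\]
\end{enumerate}
In particular,
\[
 1\le\lim_{n\to\infty}\frac{\Delta^*_{2,n}}{\Delta_{2,n}}<1.084.
\]
\end{maintheorem}

The resulting ranges for the normalized deficits are as follows.
\begin{center}
\begin{tabular}{lcc}
\hline
 &earlier bounds&Main Theorem\\ \hline
 \(\sqrt n\,\Delta_{2,n}\)&\([1,\ 1.556]\)&limit in \([1.305,\ 1.415]\)\\
 \(\sqrt n\,\Delta^*_{2,n}\)&\([1.346,\ 1.556]\)&limit in \([1.346,\ 1.415]\)\\
\hline
\end{tabular}
\end{center}

These results fall short of answering \cite[Question~1]{LMW}. They show that
the gap \(\dgh(\Sph^2,\Sph^n)-\frac12c_{2,n}\), multiplied by \(\sqrt n\),
converges to a number in \([0,0.109)\). A positive limit would give strict
inequality for all large \(n\).

\begin{question}
\label{q:constants}
Is \(\kappa<\kappa^*_2\)? Does \(\kappa^*_2\) equal the min--max value
\(\sqrt2\), the packing value \((\pi/\sqrt3)^{1/2}\), or neither?
\end{question}

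\paragraph{Proof strategy and organization.}
A point of a Vietoris--Rips complex is a weighted finite set. We separate this
set from its negative by a weighted Voronoi interface, and we bound the area of
the interface by integrating a Laplacian. An odd map from \(\Sph^n\) then
becomes an \(n\)-parameter sweepout of controlled area. The Weyl law of
Liokumovich, Marques and Neves \cite{LMN}, with the constant found by Chodosh
and Mantoulidis \cite{CM}, completes the proof of part~\ref{main:I}
(Section~\ref{sec:spectrum}).

Section~\ref{sec:limits} expresses both limits as suprema over flat objects
that we call patterns. Cutting a manifold into nearly flat cubes is the usual
route to a Weyl law \cite{Gromov,LMN}. Here we must also track the modulus of
continuity in the source, and in dimension two it scales in the same way as
the area of the target. Section~\ref{sec:example} builds a planar pattern from
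points and unit segments. Points alone give correspondences of the kind used
by Harrison and Jeffs, and the gain comes from the segments.

\section{The volume spectrum and the coindex threshold}
\label{sec:spectrum}

In this section we prove part~\ref{main:I}. The geometric input is the
perimeter estimate of Lemma~\ref{lem:perimeter}.

\paragraph{Sweepouts.}
Let \(M\) be a compact connected Riemannian \(m\)-manifold, possibly with
boundary. The relative mod \(2\) boundaries of sets of finite perimeter in
\(M\), with the flat topology, form a space \(\mathcal Z\). It is doubly
covered by the sets themselves, since a set and its complement have the same
relative boundary. Let \(\lambda\in H^1(\mathcal Z;\mathbb Z_2)\) be the class
of this cover.

An \emph{\(n\)-sweepout} is a continuous map \(\Phi\) from a finite complex to
\(\mathcal Z\) such that \(\Phi^*\lambda^n\ne0\) and mass does not concentrate.
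The last condition means that the mass of \(\Phi(x)\) in balls of radius
\(\rho\) tends to zero with \(\rho\), uniformly in \(x\) and in the center. The
\emph{width} \(\omega_n(M)\) is the infimum, over all \(n\)-sweepouts, of the
supremum of the masses of their members. The sequence of widths is the
\emph{volume spectrum} \cite{Gromov,Guth,LMN}.

\begin{theorem}[Weyl law \cite{LMN,CM}]
\label{thm:weyl}
For each \(m\ge2\) there is a constant \(a_m>0\) such that every \(M\) as
above satisfies
\[
 \lim_{n\to\infty}n^{-1/m}\omega_n(M)=a_m\vol(M)^{(m-1)/m}.
\]
Moreover, \(a_2=\sqrt\pi\).
\end{theorem}

The first assertion is due to \cite{LMN} and the second to \cite{CM}. These
papers write \(a(m-1)\) for our \(a_m\).

\paragraph{Weighted Voronoi interfaces.}
The cells below are a spherical variant of power diagrams
\cite{Aurenhammer}. Their defining functions are chosen so that the estimate
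does not depend on the weights.

\begin{lemma}[Perimeter bound]
\label{lem:perimeter}
Let \(m\ge2\) and \(0\le r<\pi\). Let \(P\subset\Sph^m\) be a nonempty finite
set of diameter at most \(r\), with weights \(t_p>0\). Put
\[
 G(y):=\max_{p\in P}t_p\bigl(1+\langle p,y\rangle\bigr),
 \qquad
 \Omega:=\{y\in\Sph^m:G(y)>G(-y)\}.
\]
Then the set where \(G(y)=G(-y)\) lies in a union of at most \(|P|^2\)
affine hyperplanes, and
\[
 \Per(\Omega)\le\frac{m\,\vol(\Sph^m)}{2\cos(r/2)}.
\]
\end{lemma}

\begin{proof}
The sets \(P\) and \(-P\) are disjoint because \(r<\pi\). Put \(t_{-p}:=t_p\)
for \(p\in P\), and for \(q\in P\cup(-P)\) define
\[
 g_q(y):=t_q\bigl(1+\langle q,y\rangle\bigr),\qquad u_q:=\log g_q.
\]
If \(q\ne q'\), then \(t_qq\ne t_{q'}q'\), so \(g_q-g_{q'}\) is a nonconstant
affine function. This proves the first assertion.

The hyperplanes \(\{g_q=g_{q'}\}\) cut \(\Sph^m\) into finitely many open
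pieces. On each piece one function \(g_q\) is the largest, and we call \(q\)
the label of the piece. On that piece \(g_q\ge g_{-q}\), so
\(\langle q,y\rangle\ge0\) and \(u_q\) is smooth near its closure. Up to a
null set, \(\Omega\) is the union of the pieces with labels in \(P\).

Write \(s=\langle q,y\rangle\). On the sphere we have \(\Delta s=-ms\) and
\(|\nabla s|^2=1-s^2\). Therefore
\begin{equation}
\label{eq:laplacian}
 -\Delta u_q=\frac{1+(m-1)s}{1+s}\le\frac m2,
 \qquad
 \nabla u_q=\frac{q-sy}{1+s},
\end{equation}
where the inequality is equivalent to \((m-2)s\le m-2\). With
\(s'=\langle q',y\rangle\), we also have
\begin{align}
 |\nabla u_q-\nabla u_{q'}|^2
 &=\frac{1-s}{1+s}+\frac{1-s'}{1+s'}
   -\frac{2(\langle q,q'\rangle-ss')}{(1+s)(1+s')}\notag\\
 &=\frac{|q-q'|^2}{(1+s)(1+s')}\ge\frac{|q-q'|^2}{4}.
 \label{eq:jump}
\end{align}

Apply the divergence theorem to \(\nabla u_q\) on each piece with label \(q\),
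and add the results. Outside a set of \((m-1)\)-dimensional measure zero, a
boundary point separates exactly two pieces. If their labels agree, the two
fluxes cancel. If their labels are \(q\ne q'\), the outer normal of the first
piece points along \(\nabla u_{q'}-\nabla u_q\), and the two fluxes add up to
\(-|\nabla u_q-\nabla u_{q'}|\). Let \(\Gamma\) be the union of the interfaces
between different labels. Then \eqref{eq:laplacian} gives
\[
 \int_\Gamma|\nabla u_q-\nabla u_{q'}|\,d\mathcal H^{m-1}
 \le\frac m2\vol(\Sph^m).
\]

The reduced boundary of \(\Omega\) is, up to a null set, the part of
\(\Gamma\) where the labels are \(p\) and \(-p'\) for some \(p,p'\in P\). By
\eqref{eq:jump}, the integrand there is at least
\[
 \tfrac12|p+p'|=\cos\bigl(d_m(p,p')/2\bigr)\ge\cos(r/2).
\]
The perimeter bound follows.
\end{proof}

\paragraph{Proof of part \ref{main:I} of the Main Theorem.}

\begin{proof}
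We may assume \(c_{m,n}<\pi\). Fix \(c_{m,n}<r<\pi\) and a continuous odd map
\(\Sph^n\to|\VR(\Sph^m;r)|\). By compactness its image lies in a finite
subcomplex, whose vertex set \(W\) we may take to be symmetric. The map is
then given by continuous barycentric coordinates \(t_p(x)\), \(p\in W\), with
\(t_p(-x)=t_{-p}(x)\). Put
\[
 G_x(y):=\max_{p\in W}t_p(x)\bigl(1+\langle p,y\rangle\bigr),
 \qquad
 \Omega_x:=\{y:G_x(y)>G_x(-y)\}.
\]
Lemma~\ref{lem:perimeter} applies to the support of each image point.

The function \(G_x\) varies continuously with \(x\), and the set where
\(G_x(y)=G_x(-y)\) is null. Hence \(x\mapsto\Omega_x\) is continuous in
\(L^1\). Since \(G_{-x}(y)=G_x(-y)\), the set \(\Omega_{-x}=-\Omega_x\) is the
complement of \(\Omega_x\) up to a null set.

Taking the relative boundary of \(\Omega_x\cap\Sph^m_+\) therefore defines a
continuous map \(\Phi\colon\mathbb{RP}^n\to\mathcal Z\). It pulls the double
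cover of \(\mathcal Z\) back to \(\Sph^n\to\mathbb{RP}^n\), so
\(\Phi^*\lambda^n\ne0\). Each boundary lies in at most \(|W|^2\) hyperplane
sections of the sphere, so mass does not concentrate. Thus \(\Phi\) is an
\(n\)-sweepout.

The perimeter measure of \(\Omega_x\) is invariant under negation, so the open
hemisphere carries at most half of it. We obtain
\[
 \omega_n(\Sph^m_+)\le\frac{m\,\vol(\Sph^m)}{4\cos(r/2)}.
\]
Let \(r\downarrow c_{m,n}\) and use \(\cos(c_{m,n}/2)=\sin\Delta^*_{m,n}\).
This proves the first inequality.

For \(m=2\), Theorem~\ref{thm:weyl} gives
\(\omega_n(\Sph^2_+)=(1+o(1))\pi\sqrt{2n}\). Hence
\(\sin\Delta^*_{2,n}\le(1+o(1))\sqrt{2/n}\), which is the second assertion.
\end{proof}

\section{Flat patterns and scaling limits}
\label{sec:limits}

In this section we prove part~\ref{main:II}. We first describe both deficits
by one inequality for odd maps. We then transfer this inequality from cubes to
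the sphere (Proposition~\ref{prop:to-sphere}) and back
(Proposition~\ref{prop:to-cubes}).

\paragraph{Separated maps.}
Let \(L,\delta>0\). An odd map \(f\colon\Sph^n\to\Sph^m\), not assumed
continuous, is \emph{\((L,\delta)\)-separated} if
\begin{equation}
\label{eq:separated}
 L\,d_n(x,x')+d_m\bigl(f(x),-f(x')\bigr)\ge\delta
 \qquad(x,x'\in\Sph^n).
\end{equation}
The next lemma restates the helmet trick of \cite{LMS} and the relation
between \(c_{m,n}\) and the modulus of discontinuity from \cite{polymath}. We
include the short proofs.

\begin{lemma}[Deficits and separated maps]
\label{lem:dictionary}
Let \(1\le m<n\) and \(\delta>0\), and consider odd maps \(\Sph^n\to\Sph^m\).
\begin{enumerate}[label=(\roman*)]
\item If \(\delta<2\Delta_{m,n}\), a \((1,\delta)\)-separated map exists.
\item If \(\delta<2\Delta^*_{m,n}\), an \((L,\delta)\)-separated map exists
for some \(L\ge1\).
\item If an \((L,\delta)\)-separated map exists, then
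\(\delta\le2\Delta^*_{m,n}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(H\subset\Sph^n\) contain exactly one point of each antipodal pair.

For (i), take a correspondence of distortion at most \(\pi-\delta\). Select
\(f\) from it on \(H\), and extend \(f\) oddly. For \(x,x'\in H\), the two
inequalities contained in
\[
 |d_n(x,x')-d_m(f(x),f(x'))|\le\pi-\delta
\]
are \eqref{eq:separated} for the pairs \((x,x')\) and \((x,-x')\). The other
pairs follow by symmetry.

For (ii), take a continuous odd map into \(|\VR(\Sph^m;\pi-\delta)|\), with
barycentric coordinates \(t_p\) indexed by a finite set \(W\). On \(H\), let
\(f(x)\) be a vertex of largest weight, and extend oddly. Then
\(t_{f(x)}(x)\ge1/|W|\) for all \(x\). By uniform continuity, there is
\(\rho>0\) such that \(t_{f(x)}(x')>0\) whenever \(d_n(x,x')<\rho\). In that
case \(f(x)\) and \(f(x')\) lie in one simplex, so
\(d_m(f(x),-f(x'))\ge\delta\). Any \(L\ge\max\{1,\delta/\rho\}\) works.

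For (iii), apply \(f\) to the vertices of a symmetric triangulation of
\(\Sph^n\) with mesh at most \(\rho\). This gives an odd simplicial map into
\(\VR(\Sph^m;\pi-\delta+L\rho)\). Let \(\rho\downarrow0\).
\end{proof}

A converse to (i) must also match every point of \(\Sph^m\). This can be
arranged whenever the map is constant on a large cap.

\begin{lemma}[Completion to a correspondence]
\label{lem:completion}
Let \(1\le m<n\) and \(\delta\le\pi/6\). Suppose that
\(f\colon\Sph^n\to\Sph^m\) is \((1,\delta)\)-separated and constant on a
closed cap of radius \(\pi/3\). Then \(\delta\le2\Delta_{m,n}\).
\end{lemma}

\begin{proof}
Let the cap be centered at \((1,0,\dots,0)\), and let \(e\) be the value of
\(f\) on it. For \(y\in\Sph^m\) with \(\langle y,e\rangle\ge0\), put
\[
 g(y):=\bigl(\tfrac{\sqrt3}2,\tfrac12y,0,\dots,0\bigr)\in\Sph^n.
\]
This point is at distance \(\pi/6\) from the center of the cap. Adding the
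pairs \(\pm(g(y),y)\) to the graph of \(f\) gives a correspondence
\(\mathcal R\) that is invariant under negation. We claim that
\begin{equation}
\label{eq:gap}
 d_n(x,x')+d_m(y,-y')\ge\delta
 \qquad\text{for all }(x,y),(x',y')\in\mathcal R.
\end{equation}

By hypothesis and symmetry, we may assume that the first pair is
\((g(y),y)\). There are three cases for the second pair.
\begin{itemize}
\item It is \((x',f(x'))\). Either \(d_n(g(y),x')\ge\pi/6\), or \(x'\) lies
in the cap and \(d_m(y,-f(x'))=d_m(y,-e)\ge\pi/2\).
\item It is \((g(y'),y')\). Either \(d_m(y,-y')\ge\pi/2\), or
\(d_n(g(y),g(y'))\ge\frac12|y-y'|\ge\frac{\sqrt2}2>\frac\pi6\).
\item It is \((-g(y'),-y')\). Then \(d_n(g(y),-g(y'))\ge2\pi/3\).
\end{itemize}
This proves \eqref{eq:gap}. Applying it to both \((x',y')\) and
\((-x',-y')\) gives \(\dis(\mathcal R)\le\pi-\delta\).
\end{proof}

\paragraph{Patterns and their joins.}
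Below, a metric is allowed to take the value \(\infty\).

\begin{definition}[Patterns]
A \emph{pattern} of \emph{dimension} \(d\ge1\) and \emph{cost} \(r>0\) in a
metric space \(Y\) is a set \(A\subseteq\Sph^{d-1}\times Y\) with two
properties. Its projection to \(\Sph^{d-1}\) meets every antipodal pair, and
\begin{equation}
\label{eq:pattern}
 \frac{\sqrt r}{2}\,|x+x'|+d_Y(y,y')\ge1
 \qquad\text{for all }(x,y),(x',y')\in A.
\end{equation}
The pattern is \emph{cubical} if \(Y\) consists of \(J\) copies of a cube
\([0,\ell]^m\), at infinite distance from each other. Its \emph{footprint} is
then \(F:=J(\ell+1)^m\).
\end{definition}

For example, a single point \(y_0\) carries the pattern \(\{(1,y_0)\}\), of
dimension \(1\) and cost \(1\). The following operation, applied to such
patterns, yields the cross-polytope constructions of \cite{HJ,ABF,LMW}.

\begin{lemma}[Joins]
\label{lem:join}
For \(1\le i\le k\), let \(A_i\) be a pattern of dimension \(d_i\) and cost
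\(r_i\) in \(Y_i\subseteq Y\). Suppose that the sets \(Y_i\) are at mutual
distance at least \(1\). Put \(d=\sum d_i\) and \(r=\sum r_i\), and write
\(x=(x_1,\dots,x_k)\) with \(x_i\in\R^{d_i}\). Then
\[
 A:=\bigcup_{i=1}^k\Bigl\{(x,y)\in\Sph^{d-1}\times Y_i:
 |x_i|^2\ge\frac{r_i}r,\ \Bigl(\frac{x_i}{|x_i|},y\Bigr)\in A_i\Bigr\}
\]
is a pattern of dimension \(d\) and cost \(r\) in \(Y\).
\end{lemma}

\begin{proof}
Every unit vector \(x\) satisfies \(|x_i|^2\ge r_i/r\) for some \(i\), so
\(x\) or \(-x\) lies in the projection of \(A\). Elements of \(A\) arising
from different indices satisfy \eqref{eq:pattern} because
\(d_Y(y,y')\ge1\). For elements arising from the same index \(i\), write
\(\hat x_i=x_i/|x_i|\). Then
\[
 |x+x'|^2\ge|x_i+x_i'|^2
 =\bigl(|x_i|-|x_i'|\bigr)^2+|x_i||x_i'|\,|\hat x_i+\hat x_i'|^2
 \ge\frac{r_i}{r}\,|\hat x_i+\hat x_i'|^2.
\]
Thus \eqref{eq:pattern} for \(A\) follows from \eqref{eq:pattern} for
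\(A_i\).
\end{proof}

\paragraph{Between cubes and the sphere.}
Fix \(m\ge1\), and put \(V:=\frac12\vol(\Sph^m)\).

\begin{lemma}[Flat approximation]
\label{lem:charts}
Let \(0<\eta<1\).
\begin{enumerate}[label=(\roman*)]
\item There are finitely many closed Euclidean \(m\)-cubes of total volume
greater than \((1-\eta)V\), and continuous distance-nondecreasing maps from
them into the open hemisphere, with pairwise disjoint images.
\item There are \(J\ge1\) and \(s>0\) with \(Js^m<(1+\eta)V\), and
\(1\)-Lipschitz maps \(\psi_1,\dots,\psi_J\colon[0,s]^m\to\Sph^m\) whose
images cover the closed hemisphere.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix \(\eta'>0\). Divide the hemisphere into finitely many pieces with null
boundaries, each compactly contained in a \((1+\eta')\)-bi-Lipschitz normal
coordinate chart. In these charts, approximate the interior of each piece from
inside by disjoint closed cubes, and cover its closure by grid cubes of a
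common small side. Rescale the first family by \((1+\eta')^{-1}\) and the
second by \(1+\eta'\). Both assertions follow when \(\eta'\) and the cubes are
small enough.
\end{proof}

\begin{proposition}[From cubes to the sphere]
\label{prop:to-sphere}
Fix a cubical pattern of dimension \(d\), cost \(r\) and footprint \(F\), and
let \(0<\eta<1\). For all sufficiently small \(\delta>0\) and every integer
\[
 1\le k\le\frac{(1-\eta)V}{F\delta^m},
\]
there is an \((L,\delta)\)-separated map \(f\colon\Sph^{kd}\to\Sph^m\) with
\(L=\frac\delta2\sqrt{kr+1}\). It is constant on the cap
\(\{x_0\ge(kr+1)^{-1/2}\}\), where \(x_0\) is the first coordinate.
\end{proposition}

\begin{proof}
Let the pattern use \(J\) copies of \([0,\ell]^m\), and let \(Y\) consist of
\(kJ+1\) copies at infinite mutual distance. Take the cubes of
Lemma~\ref{lem:charts}(i) for \(\eta/2\), and subdivide them by a grid of side
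\((\ell+1)\delta\). For small \(\delta\), there are at least \(kJ+1\) complete
grid cells. Place a translate of \([0,\ell\delta]^m\) in the lower corner of
each of \(kJ+1\) cells.

The images of the large cubes are disjoint compact subsets of the open
hemisphere. For small \(\delta\), we therefore obtain a map
\(\phi\colon Y\to\Sph^m\) with
\begin{equation}
\label{eq:phi}
 d_m(\phi(y),\phi(y'))\ge\delta\min\{1,d_Y(y,y')\},
 \qquad
 d_m(\phi(y),-\phi(y'))\ge\delta.
\end{equation}

Let \(A\subseteq\Sph^{kd}\times Y\) be the join of a one-point pattern at some
\(y_0\), using the coordinate \(x_0\), and \(k\) copies of the given pattern.
Its cost is \(kr+1\). The relation
\[
 \mathcal R:=\{\pm(x,\phi(y)):(x,y)\in A\}
\]
projects onto \(\Sph^{kd}\). Select an odd map \(f\) from it, with the value
\(\phi(y_0)\) on the stated cap.

For two elements of \(\mathcal R\) carrying the same sign,
\eqref{eq:separated} follows from the second inequality in \eqref{eq:phi}.
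For elements \((x,\phi(y))\) and \((-x',-\phi(y'))\), the inequalities
\eqref{eq:phi} and \eqref{eq:pattern} give
\[
 L\,d_{kd}(x,-x')+d_m(\phi(y),\phi(y'))
 \ge\delta\Bigl(\tfrac12\sqrt{kr+1}\,|x+x'|+\min\{1,d_Y(y,y')\}\Bigr)
 \ge\delta.\qedhere
\]
\end{proof}

\begin{proposition}[From the sphere to cubes]
\label{prop:to-cubes}
Let \(J,s\) be as in Lemma~\ref{lem:charts}(ii). Suppose that
\(f\colon\Sph^n\to\Sph^m\) is \((L,\delta)\)-separated and \(\delta\le\pi L\).
Then there is a cubical pattern with
\[
 d=n+1,\qquad r=\frac1{\sin^2(\delta/2L)},\qquad
 F=\frac{J(s+\delta)^m}{\delta^m}.
\]
\end{proposition}

\begin{proof}
Take \(J\) copies of \([0,s/\delta]^m\). Relate \(x\in\Sph^n\) to a point
\(y\) in the \(j\)th copy when \(\psi_j(\delta y)=f(x)\). One of \(f(x)\) and
\(f(-x)\) lies in the closed hemisphere, so the projection of this relation
meets every antipodal pair.

Only pairs \((x,y),(x',y')\) in the same copy need to be checked in
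\eqref{eq:pattern}. Put \(\theta=d_n(x,-x')\). Applying \eqref{eq:separated}
to \(x\) and \(-x'\) gives \(L\theta+\delta|y-y'|\ge\delta\). The function
\(\sin(\theta/2)\) is increasing and concave on \([0,\pi]\), so
\[
 \frac{\sqrt r}2|x+x'|=\frac{\sin(\theta/2)}{\sin(\delta/2L)}
 \ge\min\{1,L\theta/\delta\}\ge1-|y-y'|.\qedhere
\]
\end{proof}

\paragraph{Proof of part \ref{main:II} of the Main Theorem.}
We prove the following more precise statement. Define
\[
 \alpha_m:=\sup\frac dF,
 \qquad
 \beta:=\sup\min\Bigl\{\frac{2\pi d}{F},\frac{4d}{r}\Bigr\}.
\]
The first supremum is over cubical patterns built from \(m\)-cubes, and the
second is over cubical patterns built from squares.

\begin{corollary}[Formulas for the limits]
\label{cor:limits}
The constants \(\alpha_m\) and \(\beta\) are positive and finite, and
\[
 \lim_{n\to\infty}n\,(2\Delta^*_{m,n})^m=V\alpha_m,
 \qquad
 \lim_{n\to\infty}n\,(2\Delta_{2,n})^2=\beta.
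\]
\end{corollary}

\begin{proof}
Positivity follows from the one-point pattern. For the lower limits, fix a
cubical pattern and \(0<\eta<1\), and put \(k=\lceil n/d\rceil\).

First take \(\delta^m=(1-\eta)V/(Fk)\). Restrict the map of
Proposition~\ref{prop:to-sphere} to a great \(n\)-sphere and apply
Lemma~\ref{lem:dictionary}(iii). This gives
\[
 \liminf_n n\,(2\Delta^*_{m,n})^m\ge(1-\eta)V\frac dF.
\]

For \(m=2\), where \(V=2\pi\), take instead
\[
 \delta^2=\min\Bigl\{\frac{(1-\eta)2\pi}{Fk},\frac4{kr+1}\Bigr\}.
\]
Then \(L\le1\), and for large \(n\) the map is constant on the cap of radius
\(\pi/3\) about \((1,0,\dots,0)\). Restrict it to a great \(n\)-sphere through
that point and apply Lemma~\ref{lem:completion}. We obtain
\[
 \liminf_n n\,(2\Delta_{2,n})^2
 \ge\min\Bigl\{(1-\eta)\frac{2\pi d}F,\frac{4d}r\Bigr\}.
\]
Letting \(\eta\downarrow0\) and taking suprema bounds the two lower limits
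below by \(V\alpha_m\) and \(\beta\). In particular, \eqref{eq:known} shows
that both constants are finite.

For the upper limits, fix \(J,s\) as in Lemma~\ref{lem:charts}(ii). Put
\(\delta=(1-1/n)\,2\Delta^*_{m,n}\), which tends to zero by \eqref{eq:known}.
Lemma~\ref{lem:dictionary}(ii) and Proposition~\ref{prop:to-cubes} give
\[
 (n+1)\delta^m\le\alpha_mJ(s+\delta)^m.
\]
Hence \(\limsup_n n(2\Delta^*_{m,n})^m\le(1+\eta)V\alpha_m\).

Finally, put \(\delta=(1-1/n)\,2\Delta_{2,n}\).
Lemma~\ref{lem:dictionary}(i) and Proposition~\ref{prop:to-cubes} with \(L=1\)
give
\[
 (n+1)\delta^2\,
 \min\Bigl\{\frac{2\pi}{J(s+\delta)^2},
            \frac{4\sin^2(\delta/2)}{\delta^2}\Bigr\}\le\beta.
\]
Since \(Js^2<(1+\eta)2\pi\) and \(\delta\to0\), it follows that
\(\limsup_n n(2\Delta_{2,n})^2\le(1+\eta)\beta\). Let \(\eta\downarrow0\).
\end{proof}

\section{Consequences and the planar example}
\label{sec:example}

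By Corollary~\ref{cor:limits}, each planar pattern gives a lower bound for
\(\kappa\). Placing one-point patterns on the hexagonal lattice uses area
efficiently, but it has \(d=r\) and gives only \(\kappa\ge1\). A unit segment
occupies slightly more room than two points and carries the same dimension at
half the cost.

\begin{lemma}[The segment pattern]
\label{lem:segment}
The set
\[
 \bigl\{\bigl((\cos\pi y,\sin\pi y),\,y\bigr):0\le y\le1\bigr\}
\]
is a pattern of dimension \(2\) and cost \(1\) in \([0,1]\).
\end{lemma}

\begin{proof}
Its projection is a closed half circle. For two of its elements, concavity of
the cosine on \([0,\pi/2]\) gives
\[
 \tfrac12|x+x'|=\cos\bigl(\tfrac\pi2|y-y'|\bigr)\ge1-|y-y'|.\qedhere
\]
\end{proof}

\begin{proposition}[Columns of points and segments]
\label{prop:columns}
We have \(\beta\ge4+2\pi-2\sqrt3\).
\end{proposition}

\begin{proof}
Fix \(q\in[0,1]\) and a large integer \(N\). Arrange \(N\) vertical columns
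from left to right, with horizontal gaps \(\sqrt3/2\). Give
\(\lfloor qN\rfloor\) of them width \(1\) and the others width \(0\). They fit
in a square of side
\[
 \ell=N\bigl(\tfrac{\sqrt3}2+q\bigr).
\]
In the \(i\)th column, place a piece at every height in
\([0,\ell]\cap(\mathbb Z+i/2)\). The piece is a horizontal unit segment if the
column has width \(1\), and a point otherwise.

Pieces in the same column are at distance at least \(1\). Pieces in adjacent
columns are at distance at least \(\sqrt{3/4+1/4}=1\), and all other pairs are
at distance at least \(\sqrt3\). Lemmas~\ref{lem:join} and~\ref{lem:segment}
therefore give a cubical pattern with
\[
 r=(1+o(1))N\ell,\qquad
 d=(1+q+o(1))N\ell,\qquad
 F=(1+o(1))\ell^2
\]
as \(N\to\infty\). Thus
\[
 \beta\ge(1+q)\min\Bigl\{\frac{2\pi}{\sqrt3/2+q},\,4\Bigr\}.
\]
The two entries agree at \(q=(\pi-\sqrt3)/2\), which lies in \([0,1]\). This
choice proves the claim.
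\end{proof}

\paragraph{Proof of part \ref{main:III} of the Main Theorem.}

\begin{proof}
Corollary~\ref{cor:limits} and Proposition~\ref{prop:columns} give
\[
 \kappa^2=\frac\beta4\ge1+\frac{\pi-\sqrt3}2.
\]
The inequality \(\kappa\le\kappa^*_2\) follows from \eqref{eq:known}, and
\(\kappa^*_2\le\sqrt2\) follows from part~\ref{main:I}. Numerically,
\(\kappa>1.3056\). Hence \(\kappa^*_2/\kappa<1.084\) and
\(\kappa^*_2-\kappa<0.109\).
\end{proof}

\begin{remark}[The planar constant]
Taking \(q=0\) in the construction above gives \(\alpha_2\ge2/\sqrt3\), and
part~\ref{main:I} gives \(\alpha_2\le4/\pi\). Both numbers have a packing
meaning. The first is the number of discs of diameter \(1\) per unit area in
the hexagonal packing. The second is the number one would obtain if the discs
filled the plane without gaps. The second half of Question~\ref{q:constants}
asks where \(\alpha_2\) lies between them.
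\end{remark}

\begin{remark}[Bounds for the volume spectrum]
Part~\ref{main:I} can also be read as an upper bound for widths. Together with
Theorem~\ref{thm:weyl} and Corollary~\ref{cor:limits}, it gives
\[
 a_m\le m\,\alpha_m^{-1/m}\qquad(m\ge2).
\]
By Lemma~\ref{lem:join}, \(\alpha_m\) is at least the number of points per
unit volume in any lattice of minimum distance \(1\). The lattice \(E_8\) gives
\(\alpha_8\ge16\), and so \(a_8\le4\sqrt2<5.66\).

For comparison, the polynomials of degree at most \(k\) on \(\Sph^m\) form a
space of dimension \((2+o(1))k^m/m!\). By Crofton's formula, the largest area
of their zero sets is \(k\vol(\Sph^{m-1})\). These sweepouts give the constant
\[
 \frac{\vol(\Sph^{m-1})\,(m!/2)^{1/m}}{\vol(\Sph^m)^{(m-1)/m}},
\]
which equals the optimal value \(\sqrt\pi\) for \(m=2\) but exceeds \(5.76\)
for \(m=8\). The polynomial sweepouts of \(\Sph^8\) are therefore not
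asymptotically optimal.
\end{remark}

\end{document}
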